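\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{say}[theorem]{\!\!}
\numberwithin{equation}{theorem}

\newcommand{\fG}{\mathfrak G}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
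\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{On infinitesimal saturation in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fG$ be an infinitesimally saturated subgroup scheme of a reductive group in characteristic $p$. Balaji, Deligne and Parameswaran proved that $\fG^0_\red$ is normal in $\fG$ when $p$ exceeds the Coxeter number, and that this can fail otherwise. We prove a structure theorem valid for every good $p$, hence for $\GL(V)$ without any restriction: one descends from $\fG^0$ to $\fG^0_\red$ in two normal steps, each with quotient of multiplicative type. The number two is optimal. In arbitrary characteristic, we show that a connected affine group scheme admits a finite descent of this kind if and only if all nilpotent elements of its Lie algebra are tangent to its reduced subgroup. We also find the largest number of steps that can be needed for such a group inside a reductive group in good characteristic.
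\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic $p>0$.

In \cite[Th\'eor\`eme 1.7]{De}, Deligne considered infinitesimally saturated subgroup schemes $\fG$ of $\GL(V)$, for $\dim V<p$. He proved that $S=\fG^0_\red$ and its unipotent radical are normal in $\fG$, and that $\fG^0/S$ is of multiplicative type. In \cite[Theorem 2.5]{BDP}, Balaji, Deligne and Parameswaran obtained the same conclusion in any reductive group $G$ whose Coxeter number ${\tt h}_G$ is less than $p$. They also allow $p={\tt h}_G$ if $S$ is reductive, and they show by an example in $\SL_p$ that $S$ need not be normal in general.

In \cite{Je}, Jeannin defined infinitesimal saturation below the Coxeter number, using a Springer isomorphism in place of the exponential. Theorem 1.1 of that paper asserts normality for all separably good $p$. This cannot hold as stated: $p$ is separably good for $\SL_p$, and the example of \cite{BDP} is saturated for every Springer isomorphism (see \ref{heis}). We use the definition of \cite{Je}, but not its results.

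Here we determine what replaces normality. For every good $p$ and every Springer isomorphism, the normal closure $\fN$ of $S$ in $\fG$ satisfies the conclusion above, and $\fG^0/\fN$ is of multiplicative type (\ref{main}). Modulo a normal unipotent subgroup, $\fN$ is the product of $S$ and a central subgroup of $\fG^0$. Thus one extra step repairs the theorem, however small $p$ is compared with ${\tt h}_G$.

We first prove a statement which involves neither $G$ nor a condition on $p$. The group $S$ is subnormal in $\fG^0$, with successive quotients of multiplicative type, if and only if $\Lie(S)$ contains every nilpotent element of $\Lie(\fG)$ (\ref{subnormal}). The case where $S$ is reductive is \cite[Theorem 2.7]{BDP}. In general the number of steps is unbounded. Saturation brings it down to two because the logarithmic derivative of a polynomial with non-zero linear term has a non-zero term of degree $p-1$ (\ref{key}).

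In Section 5, we compute for good $p$ the largest number of steps that occurs in a given $G$, with and without saturation (\ref{bounds}). For $p>{\tt h}_G$ it is one, which gives back the theorem of \cite{BDP}. For bad $p$, where saturation is not defined, we bound the number of steps logarithmically in the dimension of a faithful representation of $G$, but we do not determine the best bound.

\section{Infinitesimal saturation and subnormality}

\begin{say}\label{conv}
Algebraic groups are affine group schemes of finite type over $k$, and reductive groups are smooth and connected. Subgroups, kernels, images, centralizers and quotients are scheme-theoretic. We write $\fG=A\cdot B$ when the product map $A\times B\to\fG$ is an epimorphism of fppf sheaves.

We use the following facts freely (see \cite{Mi}). In a connected group, a normal subgroup of multiplicative type is central. A connected extension of two groups of multiplicative type is of multiplicative type. The derived group of a connected normal subgroup is connected and normal. A commutative group is the product of a unipotent group and a characteristic subgroup of multiplicative type.

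A group is \emph{trigonalizable} if it has a normal unipotent subgroup with quotient of multiplicative type, or equivalently if the composition factors of a faithful representation are lines. This property passes to subgroups, quotients and products. It can be tested modulo a normal unipotent subgroup.

We write $R(\fG)$ for the largest normal unipotent subgroup of $\fG$. It is the intersection of the kernels of the simple $\fG$-modules. For $S$ smooth and connected, $R_u(S)=R(S)^0_\red$ is the usual unipotent radical. One has $R(S)=R_u(S)$ if $R(S)$ is smooth, and also if $p>2$ (cf.\ \cite{Va}). Indeed, a normal unipotent subgroup of a reductive group has only one $k$-point. If its Lie algebra is not zero, it contains a root space, and hence the bracket of that space with the opposite one. For $p>2$ this bracket contains a non-zero semi-simple element, which is impossible.
\end{say}

\begin{say}
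Let $G$ be a reductive group for which $p$ is good: $p\neq2$ if $G$ has a factor not of type $A$, $p\neq3$ if it has an exceptional factor, and $p\neq5$ if it has a factor $E_8$. Let $\widetilde G$ be the simply connected covering of its derived group. There exists a $\widetilde G$-equivariant isomorphism $\phi$ from the variety of nilpotent elements of $\Lie(\widetilde G)$ to the variety of unipotent elements of $\widetilde G$ \cite[Corollary 9.3.4]{BR}. We fix any such \emph{Springer isomorphism}. For $\GL(V)$ one can take $\phi(X)=1+X$.
\end{say}

\begin{definition}
A subgroup $\fG\subset G$ is \emph{$\phi$-infinitesimally saturated} if its inverse image $\widetilde\fG$ in $\widetilde G$ contains $\phi(X)$ for every nilpotent $X$ in $\Lie(\widetilde\fG)$.
\end{definition}

The curve $t\mapsto\phi(tX)$ then lies in $\widetilde\fG^0_\red$. When $\widetilde G$ is \'etale over the derived group, this is the definition of \cite{Je}. For $p\geq{\tt h}_G$ and $\phi=\exp$, it is that of \cite[2.4, 2.19]{BDP}.

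\begin{theorem}\label{main}
Suppose that $p$ is good for $G$, and let $\fG\subset G$ be $\phi$-infinitesimally saturated. Put $S=\fG^0_\red$, and let $\fN$ be the smallest normal subgroup of $\fG^0$ containing $S$.
\begin{enumerate}
\item[\rm(1)] The group $\fN$ is normal in $\fG$, and both $S$ and $R_u(S)$ are normal in $\fN$. The quotients $\fG^0/\fN$ and $\fN/S$ are of multiplicative type.
\item[\rm(2)] One has $\fG^0=S\cdot H$ for a connected subgroup $H$ of multiplicative type.
\item[\rm(3)] The group $K=R(\fG^0)$ is contained in $S$, and $\fN/K=M\cdot(S/K)$ for a connected central subgroup $M$ of multiplicative type of $\fG^0/K$.
\end{enumerate}
\end{theorem}

The proof will be completed in Section 4. The rest of this section is devoted to the following theorem, in which $p$ is arbitrary.

\begin{theorem}\label{subnormal}
Let $\fG$ be a connected algebraic group, $S=\fG_\red$, and $T$ a maximal torus of $S$. The following conditions are equivalent.
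\begin{enumerate}
\item[\rm(a)] Every nilpotent element of $\fg=\Lie(\fG)$ lies in $\fs=\Lie(S)$.
\item[\rm(b)] One has $\fG=S\cdot H$ for a connected subgroup $H\supset T$ of multiplicative type.
\item[\rm(c)] There is a finite chain of subgroups from $\fG$ down to $S$, each normal in the preceding one with quotient of multiplicative type.
\end{enumerate}
\end{theorem}

We call a connected group \emph{admissible} if it satisfies these conditions. The implication (c)$\Rightarrow$(a) is immediate, since the Lie algebra of a group of multiplicative type has no non-zero nilpotent element.

\begin{lemma}\label{lie}
Assume {\rm(a)}. Let $\ft\subset\fg$ be a toral subalgebra, that is, a commutative $p$-subalgebra of semi-simple elements, of the largest possible dimension. Then $\fg=\fs+\ft$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the cone of nilpotent elements of $\fg$, and $r=\dim\ft$. We need the inequality $\dim\mathcal N\geq\dim\fg-r$, which is due to Premet \cite{Pr} and can be seen as follows. Embed $\fg$ in $\mathfrak{gl}_n$. The semi-simple part of any $x\in\fg$ lies in a toral subalgebra of dimension at most $r$. Such a subalgebra has a basis of commuting matrices with $e^p=e$. The list of eigenvalues of $x$ therefore lies in one of the finitely many subspaces of $k^n$ of dimension at most $r$ that are defined over $\mathbb F_p$. So the characteristic polynomial map on $\fg$ has an image of dimension at most $r$, and $\mathcal N$ is one of its fibres.

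By (a), $\mathcal N$ is a closed cone in $\fs$. It meets $\fs\cap\ft$ only at $0$, so $\dim\mathcal N\leq\dim\fs-\dim(\fs\cap\ft)$. The two inequalities give $\dim\fg\leq\dim(\fs+\ft)$.
\end{proof}

\begin{lemma}\label{cent}
Assume {\rm(a)}. Let $D\subset\fG$ be of multiplicative type, with centralizer $Z$, and suppose that $\fg=\fs+\fg^D$. Then $\fG=S\cdot Z^0$ and $Z^0\cap S=Z^0_\red$. In particular $Z^0$ satisfies {\rm(a)}, and $Z^0/Z^0_\red\simeq\fG/S$.
\end{lemma}

\begin{proof}
The tangent space of $\fG/Z$ at the origin is $\fg/\fg^D$ (cf.\ \cite[2.15]{De}). To see this, grade $\cO(\fG)$ by the conjugation action of $D$, and let $\fm$ be the augmentation ideal. The ideal $J$ of $Z$ is generated by the $\fm^\beta$ with $\beta\neq0$, and for such $\beta$ one has $(\fm^2)^\beta\subset\fm J$. Hence $J/\fm J=\bigoplus_{\beta\neq0}(\fm/\fm^2)^\beta$. By flatness of $\fG\to\fG/Z$, the left side is the cotangent space of $\fG/Z$.

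Now
\[
\dim\fg/\fg^D=\dim\fs-\dim\Lie(S\cap Z)\leq\dim S-\dim(S\cap Z)=\dim\fG/Z .
\]
Equality must hold, so that $S\cap Z$ and $\fG/Z$ are smooth. The immersion $S/(S\cap Z)\to\fG/Z$ is surjective with reduced target, hence is an isomorphism. Thus $\fG=S\cdot Z$. Since $Z(k)\subset S(k)$, we may replace $Z$ by $Z^0$ in this equality, and the other assertions follow.
\end{proof}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
We use induction on the length of the finite scheme $\fG/S$. If $\fG=S$, take $H=T$. Suppose that $\fG\neq S$.

The $p$-power map sends the $T$-weight space $\fg^\beta$ to $\fg^{p\beta}$. For $\beta\neq0$, this space therefore consists of nilpotent elements and lies in $\fs$. By \ref{cent} for $D=T$, we may assume that $T$ is central. Take $\ft$ as in \ref{lie}, and let $D\simeq\mu_p^r$ be the subgroup of height one with Lie algebra $\ft$. As $\fg\neq\fs$, it is not contained in $S$. By \ref{lie} and \ref{cent}, we may assume that $D$ is central as well.

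The quotient $\fG/D$ satisfies (a), by the argument of \cite[Lemma 2.16]{BDP}. Namely, embed $D$ in a torus $T'$ and form the push-out $E=(\fG\times T')/D$. The map $E\to\fG/D$ is smooth, so a nilpotent element of $\Lie(\fG/D)$ lifts to $\Lie(E)$. By Jordan decomposition the lift can be taken nilpotent. As $E/\fG$ is a torus, this lift lies in $\fg$, hence in $\fs$.

The reduced subgroup of $\fG/D$ is $SD/D$, and $\fG/SD$ has smaller length than $\fG/S$. The induction hypothesis gives a subgroup of $\fG/D$ as in (b), containing the image of $T$. We take for $H$ its inverse image.
\end{proof}

The next lemma is proved by counting, in the manner of Schur's method for permutation groups with a regular abelian subgroup.

\begin{lemma}\label{count}
Let $\fG=U\cdot H$, with $U$ unipotent and $H$ of multiplicative type.
\begin{enumerate}
\item[\rm(1)] For each simple $\fG$-module $L$, the space $L^U$ is a line.
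\item[\rm(2)] If $H$ is infinitesimal and non-trivial, then $\fG$ has a non-trivial character.
\end{enumerate}
\end{lemma}

\begin{proof}
As $U\cap H=1$, the product map $U\times H\to\fG$ is an isomorphism of schemes. For $\lambda$ in the character group $X(H)$, the module $\Ind_H^\fG\lambda$ is therefore the regular representation of $U$, and its $U$-invariants form a line. In particular its socle is simple. By Frobenius reciprocity, $\Hom_\fG(L,\Ind_H^\fG\lambda)=\Hom_H(L,\lambda)$. This proves (1). It also shows that each $\lambda$ is a weight of exactly one simple module, with multiplicity one.

Suppose that $H$ is infinitesimal, so that $X(H)$ is a finite $p$-group. We have just seen that $\sum_L\dim L=|X(H)|$. Each $L$ has a non-zero $U$-invariant linear form, hence embeds in $\cO(\fG/U)=\cO(H)=k[X(H)]$. Comparing dimensions, $\cO(\fG/U)=\bigoplus_LL$. Each summand is spanned by the elements of $X(H)$ that it contains.

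The function $\delta=\sum_{\lambda\in X(H)}\lambda$ spans the annihilator of the maximal ideal of $\cO(\fG/U)$. The group $U$ fixes the origin of $\fG/U$ and is unipotent, so it fixes $\delta$. It then fixes the component $\delta_L$ of $\delta$ in $L$. Evaluation at the origin is a $U$-invariant linear form on $L$, whose value at $\delta_L$ is $\dim L$. If $p\nmid\dim L$, the line $k\delta_L$ thus has a $U$-stable supplement, which is zero by (1).

So every simple module has dimension $1$ or dimension divisible by $p$. The number of characters of $\fG$ is consequently congruent to $|X(H)|$ modulo $p$, and (2) follows.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)}]
The centralizer of $T$ in $S$ is the product of $T$ and a unipotent group, so $H\cap S=T$. Hence $\fG/S=H/T$, and $T$ acts trivially on this finite scheme. Let $Q$ be the kernel of the action of $\fG$ on $\cO(\fG/S)$. Then $T\subset Q\subset S$. The smooth connected group $S/Q$ has trivial maximal torus, so it is unipotent, and
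\begin{equation}\label{core}
\fG/Q=(S/Q)\cdot(H/T).
\end{equation}
If $\fG\neq S$, then \ref{count} gives a non-trivial character of $\fG/Q$, necessarily trivial on $S/Q$. Its kernel $\fG'$ in $\fG$ equals $S\cdot(H\cap\fG')$, and so satisfies (b). We conclude by induction on the length of $\fG/S$. This completes the proof of \ref{subnormal}.
\end{proof}

\begin{say}\label{perm}
Let $\fG$ be admissible. Every subgroup $\fG'\supset S$ equals $S\cdot(H\cap\fG')$ and is admissible. If $\fG'$ is normal, $\fG/\fG'$ is infinitesimal and of multiplicative type. Put $\fG_0=\fG$, and let $\fG_{i+1}$ be the smallest normal subgroup of $\fG_i$ containing $S$. The least $d$ with $\fG_d=S$ is the \emph{defect} of $\fG$. It is the length of a shortest chain as in (c). The characters of $\fG/\fG_1$ are the characters of $\fG$ of finite order. We record three further properties.
\begin{enumerate}
\item[(i)] Every unipotent subgroup of $\fG$ is contained in $S$. This follows from (c).
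\item[(ii)] Every quotient $\overline\fG$ of $\fG$ is admissible, again by (c), and $\fG_i$ maps onto $\overline\fG_i$.
\item[(iii)] If $\fE$ is a central extension of $\fG$ by a group $F$ of multiplicative type, then $\fE^0$ is admissible. Indeed, the nilpotent elements of $\Lie(\fE)$ are tangent to the inverse image $S'$ of $S$. As $S'=F\cdot S'_\red$, the subgroup $S'_\red$ is normal in $S'$ with quotient of multiplicative type, and they are tangent to it.
\end{enumerate}
\end{say}

\section{Cartan subgroups and their representations}

In this section $p$ is arbitrary. For an admissible group, $S$, $T$ and $H$ are as in \ref{subnormal}.

\begin{say}\label{basic}
We call an admissible group $C$ \emph{basic} if $T$ is central in it. Then $C_\red=T\times U$, with $U$ smooth, connected and unipotent, and $C=U\cdot H$. We call $U$ the \emph{unipotent part} of $C$. A basic group is solvable by \ref{subnormal}(c). By \ref{perm}(i), it is trigonalizable if and only if $U$ is normal.

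Quotients of $C$ are basic, and so are the subgroups containing $C_\red$. The same holds for $\fE^0$, where $\fE$ is a central extension of $C$ by a group of multiplicative type: the identity component of the inverse image of $T$ is normal and of multiplicative type, hence central in $\fE^0$.

If $\fG$ is admissible, $C=Z_\fG(T)$ contains $H$. So $C=Z_S(T)\cdot H$, and $C$ is basic.
\end{say}

\begin{proposition}\label{cartan}
Let $\fG$ be admissible, and $C=Z_\fG(T)$. If $C_m$ is trigonalizable, then $S$ and $R(S)$ are normal in $\fG_m$.
\end{proposition}

\begin{proof}
Take $Q$ as in \eqref{core}. A surjection of smooth connected groups maps Cartan subgroups onto Cartan subgroups \cite[11.14]{Bo}, so $Z_S(T)$ maps onto $S/Q$. Hence $C$ maps onto $\fG/Q$, and the inverse image of $S/Q$ in $C$ is $C_\red$. It follows that $\fG_i$ and $C_i$ are the inverse images of $(\fG/Q)_i$, and that $C_i=C\cap\fG_i$.

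Replacing $\fG$ by $\fG_m$, we may assume that the unipotent part $U$ of $C$ is normal in $C$. Then $C_1=C_\red$, whence $\fG_1=S$. It remains to see that $H$ normalizes $R(S)$.

Choose a cocharacter $\lambda$ of $T$ with $Z_S(\lambda)=Z_S(T)$. Let $U^+$ and $U^-$ be the subgroups of $S$ contracted to the identity by $\lambda$ and by $\lambda^{-1}$. The product map
\[
U^-\times T\times U\times U^+\longrightarrow S
\]
is an open immersion \cite[2.1.8]{CGP}. The subgroups $U^\pm$ are defined functorially in terms of $\lambda$, so $H$ normalizes them. It also normalizes $U$ and centralizes $T$.

Let $W$ be a simple $S$-module. It is a module for $S/R_u(S)$, with highest weight $\mu$, say, relative to the Borel subgroup defined by $\lambda$. The matrix coefficient attached to the highest weight line is given on the open set above by $u^-tuu^+\mapsto\mu(t)$. It is therefore invariant under conjugation by $H$. Its left and right translates span the space $E_W\subset\cO(S)$ of all matrix coefficients of $W$, which is consequently $H$-stable. The ideal of $R(S)$ is generated by the functions $g-g(1)$, for $g$ in the various $E_W$. It is thus $H$-stable too.
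\end{proof}

We need a form of Clifford theory. For induction from subgroup schemes, see \cite[I.3, I.5]{Ja}.

\begin{lemma}\label{clifford}
Let $\fG$ be admissible, $\fG'\supset S$ a normal subgroup, and $V$ a simple $\fG$-module. Let $A_V$ be the group of characters $\chi$ of $\fG/\fG'$ such that $V\otimes\chi\simeq V$. Then $V$ is a free $k[A_V]$-module, for an action commuting with $\fG'$. As a $\fG'$-module, $V$ has $|A_V|$ composition factors, all isomorphic.
\end{lemma}

\begin{proof}
Let $A$ be the finite $p$-group $X(\fG/\fG')$. For $\chi\in A_V$, choose $y_\chi\in\GL(V)$ such that $y_\chi gy_\chi^{-1}=\chi(g)g$ on $V$. By Schur's lemma these operators define a central extension of $A_V$ by $k^\times$. It splits, since $k^\times$ is uniquely $p$-divisible. So $A_V$ acts on $V$ and commutes with $\fG'$. As $A$ injects into $X(H)$, it permutes the $H$-weight spaces freely, and $V$ is free over the local algebra $k[A_V]$.

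Let $\fa$ be the maximal ideal of this algebra. A composition series of $k[A_V]$ gives a filtration of the $\fG'$-module $V$ with $|A_V|$ graded pieces, each isomorphic to $V/\fa V$. Let $W$ be a simple quotient of $V/\fa V$. By Frobenius reciprocity, every $V\otimes\chi$ with $\chi\in A$ embeds in $\Ind_{\fG'}^\fG W$, which has dimension $|A|\dim W$. These simple modules fall into $|A|/|A_V|$ isomorphism classes. Hence $\dim W\geq\dim V/|A_V|$, and $W=V/\fa V$.
\end{proof}

\begin{proposition}\label{twist}
Let $C$ be basic, and $V$ a simple $C$-module with $\dim V>1$. There is a non-trivial character $\chi$ of $C$, of finite order, such that $V\otimes\chi\simeq V$.
\end{proposition}

\begin{proof}
Suppose that there is none. By \ref{clifford}, $V$ is a simple $C_1$-module. We will show that $C_1$ has no such character either. Iterating, $V$ will then be simple for $T\times U$, contradicting $\dim V>1$.

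The derived group $N$ of $C_1$ is normal in $C$, so $C$ acts by conjugation on $E=\End_N(V)$. Decompose $E$ into weight spaces $E^\beta$ for $H\cap C_1$. They are stable under $H$. They are stable under $U$ as well, because $C_1$ acts through the commutative group $C_1/N$. Hence they are $C$-stable.

We claim that $E^0=k$. One has $(E^0)^U=\End_{C_1}(V)=k$. Suppose that $x\in E^0$ is $U$-invariant modulo $k$, so that $uxu^{-1}=x+a(u)$ for a regular function $a$ on $U$. The finite set of eigenvalues of $x$ is stable under translation by each $a(u)$, so $a$ takes finitely many values. As $U$ is smooth and connected, $a=0$, and $x\in k$. Thus $(E^0/k)^U=0$, which proves the claim.

Let $\chi$ be a character of $C_1$, and $y\in\GL(V)$ an operator with $ygy^{-1}=\chi(g)g$ for $g$ in $C_1$. Then $y$ lies in some $E^\beta$, and $y^{-1}E^\beta\subset E^0=k$. So the line $ky=E^\beta$ is $C$-stable. This means that $\chi$ extends to a character $\chi'$ of $C$ with $V\otimes\chi'\simeq V$. Taking determinants, we see that $\chi'$ has finite order. By our assumption it is trivial, and so is $\chi$.
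\end{proof}

\begin{corollary}\label{drop}
Let $C$ be basic. Its simple modules have dimension a power of $p$. If $V$ is simple and $\dim V>1$, the composition factors of $V$ for $C_1$ have dimension at most $(\dim V)/p$. In particular, if the composition factors of a faithful $C$-module have dimension less than $p^{m+1}$, then $C_m$ is trigonalizable.
\end{corollary}

\begin{proof}
Apply \ref{clifford} and \ref{twist} along the chain of the $C_i$.
\end{proof}

\begin{lemma}\label{dimp}
Let $C$ be basic with unipotent part $U$, and let $W$ be a simple $C$-module.
\begin{enumerate}
\item[\rm(1)] If $\dim W=p$, the image of $C$ in $\PGL(W)$ is trigonalizable.
\item[\rm(2)] If $\dim W>1$, there is $u\in U(k)$ such that $(u-1)^{p-1}\neq0$ on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\dim W=p$. By \ref{twist} and \ref{clifford}, $W$ is free of rank one over an algebra $\Lambda=k[\epsilon]/(\epsilon^p)$ commuting with $C_1$. So $C_1$ acts through the group of units of $\Lambda$, whose image in $\PGL(W)$ is unipotent. This gives (1). The group $U$ acts through $1+\epsilon\Lambda$. It does not act through $1+\epsilon^2\Lambda$, since it would then fix the plane $\epsilon^{p-2}W$, contrary to \ref{count}(1). An element $u$ acting outside $1+\epsilon^2\Lambda$ satisfies (2).

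In general, refine the chain of the $C_i$ so that all its quotients are $\mu_p$. By \ref{clifford}, at each step the dimension of the composition factors of $W$ is either unchanged or divided by $p$. It ends at $1$. Hence some term of the chain has a composition factor of dimension $p$. That term is basic with unipotent part $U$, and the first case applies.
\end{proof}

The next proposition is where saturation bounds the defect.

\begin{proposition}\label{key}
Let $C\subset\GL(V)$ be basic, with unipotent part $U$. Let $f\in k[x]$ satisfy $f(0)=1$ and $f'(0)\neq0$. Suppose that $U(k)=\{f(X)\mid X\in\fv\}$ for a linear subspace $\fv\subset\Lie(U)$. Then $C_1$ is trigonalizable.
\end{proposition}

\begin{proof}
Otherwise $V$ has a composition factor $\sigma:C_1\to\GL(W)$ with $\dim W>1$. By \ref{twist}, there are a non-trivial character $\chi$ of $C_1$, trivial on $C_\red$, and $y\in\GL(W)$ such that
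\[
y\sigma(g)y^{-1}=\chi(g)\sigma(g),\qquad\text{and hence}\qquad y\,d\sigma(Y)\,y^{-1}=d\sigma(Y)+d\chi(Y).
\]

Write $H=T\times H'$ with $H'$ infinitesimal. Let $\Lambda=\cO(H')$, let $\fn$ be its maximal ideal, and let $h\in H'(\Lambda)$ be the universal point. It is congruent to $1$ modulo $\fn$. As $C_1$ is normal in $C$, for $X\in\fv$ we have
\[
X_h:=hXh^{-1}\in\Lie(C_1)\otimes\Lambda,\qquad f(X_h)=hf(X)h^{-1}\in C_1(\Lambda).
\]
Put
\[
b(X)=\chi(f(X_h))-1,\qquad c(X)=d\chi(X_h),\qquad Z=d\sigma(X_h).
\]
Both $b(X)$ and $c(X)$ lie in $\fn$, and $c$ is $k$-linear in $X$. Since $W$ is a subquotient of $V$, we have $\sigma(f(X_h))=f(Z)$. Conjugation by $y$ gives
\begin{equation}\label{fe}
f\bigl(Z+c(X)\bigr)=\bigl(1+b(X)\bigr)f(Z).
\end{equation}

Let $I\subset\fn$ be the ideal generated by all the $b(X)$ and $c(X)$. We claim that $I\neq0$. If it were zero, the morphism $(h,u)\mapsto\chi(huh^{-1})$ would be trivial on $H'\times U$, because $U$ is reduced. Since $C=H'\cdot C_\red$ and $T$ is central, $\ker\chi$ would contain all conjugates of $C_\red$. It would then contain $C_1$, which is absurd.

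Choose a non-zero linear form $\ell$ on $I/\fn I$. Reduce \eqref{fe} modulo $\fn I$, which contains $I^2$, and apply $\ell$. We find
\begin{equation}\label{first}
\ell(c(X))\cdot(f'/f)\bigl(d\sigma(X)\bigr)=\ell(b(X))\quad\text{in }\End(W).
\end{equation}
Here $f'/f=\sum_n\beta_nx^n$ is a power series, which can be evaluated on the nilpotent operator $d\sigma(X)$. The linear form $\ell\circ c$ on $\fv$ is not zero. Otherwise $\ell\circ b$ would vanish by \eqref{first}, and so would $\ell$.

Take $X$ with $\ell(c(X))\neq0$, and apply \eqref{first} to $tX$, for $t\in k^\times$. The operator $\sum_n\beta_nt^nd\sigma(X)^n$ is a scalar, hence equals its only eigenvalue $\beta_0$. Therefore $\beta_nd\sigma(X)^n=0$ for all $n\geq1$. Writing $f=\prod_i(1+\gamma_ix)$, we get
\[
\beta_{p-1}=(-1)^{p-1}\sum_i\gamma_i^p=f'(0)^p\neq0 .
\]
So $d\sigma(X)^{p-1}=0$ on a dense open subset of $\fv$, and hence on all of $\fv$. As each $u\in U(k)$ is of the form $f(X)$, it follows that $(\sigma(u)-1)^{p-1}=0$. This contradicts \ref{dimp}(2) for $C_1$.
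\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

We first reduce questions on basic subgroups of $G$ to groups of type $A$. The following lemma is of Borel--Tits type. For the Lie algebra of the normalizer, compare \cite{PS}. We need the normalizer as a group scheme, and we use the instability theory of Kempf and of Ramanan and Ramanathan.

\begin{lemma}\label{parabolic}
Let $G$ be simple, adjoint and not of type $A$, with $p$ good. If $\fa\neq0$ is a subalgebra of $\Lie(G)$ consisting of nilpotent elements, then $N_G(\fa)$ is contained in a proper parabolic subgroup.
\end{lemma}

\begin{proof}
In this proof $\fg=\Lie(G)$. Our assumptions make $p$ very good, and in particular not a torsion prime. We use the following results.
\begin{enumerate}
\item[(A)] A subalgebra of nilpotent elements lies in a Borel subalgebra, hence in its nilradical \cite[Theorem 2.2]{LMT}.
\item[(B)] The centralizer in $\fg$ of a subalgebra is the Lie algebra of its reduced centralizer in $G$ \cite[Theorem 1.2]{BMRT}.
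\item[(C)] Fix an invariant norm on cocharacters. For $x\neq0$ in $\fg^n$, let $w(x,\lambda)$ be the least weight of $\lambda$ occurring in $x$, and suppose that it is positive for some $\lambda$. Then $w(x,\lambda)/\|\lambda\|$ attains its maximum. All cocharacters attaining it, called \emph{optimal}, define the same proper parabolic subgroup $P(x)$, and $P(x)$ contains the stabilizer of $x$ in $G(k)$ \cite{Ke}. If $\lambda$ is optimal and $\bar x$ is the component of $x$ of weight $w(x,\lambda)$, then $P(\bar x)=P(x)$ \cite[Proposition 1.9]{RR}.
\end{enumerate}
Let $x=(x_1,\dots,x_n)$ be a basis of $\fa$. By (A), we can apply (C) to it. Choose an optimal $\lambda$, grade $\fg$ by it, and put $w=w(x,\lambda)$ and $P=P(x)$. The condition $\Ad(g^{-1})\fa\subset\fg_{\geq w}$ on $gP$ defines a closed subscheme $Y\subset G/P$ which is stable under $N_G(\fa)$. If $gP$ is a $k$-point of $Y$, then $g\lambda g^{-1}$ is optimal for $x$, so that $gP=P$.

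The tangent space of $Y$ at this point consists of the classes of those $z\in\fg_{<0}$ for which all $[z,x_i]$ lie in $\fg_{\geq w}$. If $z\neq0$, its component of lowest weight then commutes with all the $\bar x_i$. By (B) and (C) this component lies in $\Lie(P)=\fg_{\geq0}$, a contradiction. Thus $Y$ is a reduced point, and $N_G(\fa)\subset P$.
\end{proof}

\begin{say}\label{levi}
Let $p$ be good for the reductive group $G$, and let $C\subset G$ be basic. Choose $P$ minimal among the parabolic subgroups containing $C$, and let $\pi:P\to L$ be the projection onto a Levi subgroup. Let $Z_L$ be the maximal central torus of $L$, and let $L_j$ be the simple factors of its derived group. The map $Z_L\times\prod L_j\to L$ is a central isogeny. Let $C^\sharp$ be the identity component of the inverse image of $\pi(C)$, and $C^{(j)}$ its image in $L_j$. These groups are basic, by \ref{basic}.
\end{say}

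\begin{lemma}\label{typeA}
Each $L_j$ is of type $A$. If all the groups $C^{(j)}_m$ are trigonalizable, so is $C_m$.
\end{lemma}

\begin{proof}
Suppose that $L_j$ is not of type $A$, and let $G'$ be its adjoint group. The image $C'$ of $C$ in $G'$ is connected and solvable. By minimality of $P$, it lies in no proper parabolic subgroup. In particular it is not trivial. The last non-trivial term $B$ of its derived series is connected, commutative and normal. If $B$ is unipotent, \ref{parabolic} for $\fa=\Lie(B)$ gives a contradiction.

Otherwise the part of $B$ of multiplicative type is non-trivial and central in $C'$. So $C'$ centralizes a non-zero semi-simple element $z$ of $\Lie(G')$. The connected centralizer of $z$ is reductive, with roots the $\alpha$ such that $d\alpha(z)=0$. As $p$ is good, it is a Levi subgroup (see \cite{St}). It is proper because $G'$ is adjoint. This is again a contradiction.

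For the second assertion, use \ref{perm}(ii). The group $C^\sharp_m$ lies in $Z_L\times\prod C^{(j)}_m$, so it is trigonalizable. It maps onto $\pi(C_m)$, and $\ker\pi$ is unipotent.
\end{proof}

\begin{say}\label{sc}
Let $Z_G$ be the maximal central torus of $G$, and let $\fG^\sharp$ be the identity component of the inverse image of $\fG$ in $Z_G\times\widetilde G$. If $\fG$ is $\phi$-infinitesimally saturated, so is $\fG^\sharp$. The surjection $\fG^\sharp\to\fG^0$ is surjective on reduced subgroups and on their unipotent radicals. By \ref{perm}(ii), it is enough to prove admissibility, and \ref{main}(1) and (2), for $\fG^\sharp$. Note here that $\fN$ is normal in $\fG$ because $\fG=\fG(k)\cdot\fG^0$ and $\fG(k)$ normalizes $S$.

Until the end of the proof of \ref{main}(1), we therefore assume that $G=Z_G\times\widetilde G$ and that $\fG$ is connected. Then $\phi$ is a $G$-equivariant isomorphism between the nilpotent and unipotent varieties of $G$, and $\phi(0)=1$.
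\end{say}

\begin{lemma}\label{adm}
The group $\fG$ is admissible.
\end{lemma}

\begin{proof}
Let $E$ be the span of the nilpotent elements of $\Lie(\fG)$. It lies in the tangent space at $0$ of the nilpotent variety, on which $d\phi$ is injective. For $X$ nilpotent in $\Lie(\fG)$, the vector $d\phi(X)$ is tangent to the curve $\phi(tX)$, so it lies in $\Lie(S)$. It is nilpotent, being the value at $t=0$ of $(\phi(tX)-1)/t$ in a faithful representation. Hence $d\phi$ injects $E$ into $E\cap\Lie(S)$, and $E\subset\Lie(S)$.
\end{proof}

\begin{lemma}\label{poly}
Let $L$ be a Levi subgroup of $G$ with derived group $\prod\SL(V_j)$, where $\dim V_j\geq2$. There are polynomials $f_j$, with $f_j(0)=1$ and $f_j'(0)\neq0$, such that $\phi\bigl((X_j)_j\bigr)=(f_j(X_j))_j$ for all nilpotent $X_j\in\End(V_j)$.
\end{lemma}

\begin{proof}
As $L$ is the centralizer of a torus, $\phi$ maps nilpotent elements of $\Lie(L)$ to unipotent elements of $L$. Let $e=(e_j)$ be regular nilpotent, and $\phi(e)=(u_j)$. The element $1+e_j$ fixes $e$, so it commutes with $u_j$. Therefore $u_j=f_j(e_j)$ for a polynomial $f_j$ with $f_j(0)=1$. The formula follows by equivariance and by density of the regular orbit. Since $\phi$ is injective on elements of square zero, $f_j'(0)\neq0$.
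\end{proof}

\begin{proof}[Proof of \ref{main}{\rm(1)} and {\rm(2)}]
Part (2) follows from \ref{adm} and \ref{subnormal}, and $\fN=\fG_1$. Let $C=Z_\fG(T)$, with unipotent part $U$. By saturation and equivariance, $\phi$ maps $\Lie(U)$ to unipotent elements of $Z_S(T)$, that is, into $U$. It is a closed immersion and the dimensions agree, so $\phi(\Lie U)=U$.

Use the notation of \ref{levi}. The derived group of $L$ is simply connected, so it is $\prod\SL(V_j)$ by \ref{typeA}. The projection $\pi$ is the limit of conjugation by a cocharacter. Hence $\pi\circ\phi=\phi\circ d\pi$ on $\Lie(U)$, and $\pi(U)=\phi(d\pi(\Lie U))$. The unipotent part of $C^{(j)}$ is the projection of $\pi(U)$ to $\SL(V_j)$. By \ref{poly}, the group $C^{(j)}$ satisfies the assumption of \ref{key}, with $\fv$ the projection of $d\pi(\Lie U)$. So each $C^{(j)}_1$ is trigonalizable, and by \ref{typeA} so is $C_1$. By \ref{cartan}, $S$ and $R(S)$ are normal in $\fN$. The two quotients in (1) are of multiplicative type by \ref{perm}.

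It remains to check that $R(S)=R_u(S)$. By \ref{conv} we may suppose that $p=2$, so that $\widetilde G$ is itself a product $\prod\SL(V_j)$. Then $R(S)$ is the subgroup of $S\cap\widetilde G$ acting trivially on the composition factors of the $S$-modules $V_j$. An element $X$ of its Lie algebra is nilpotent and acts by zero on these factors. By saturation and \ref{poly}, $\phi(X)$ lies in $R(S)$. Thus $\dim\Lie R(S)\leq\dim R(S)$, and $R(S)$ is smooth.
\end{proof}

\begin{proof}[Proof of \ref{main}{\rm(3)}]
We may assume that $\fG$ is connected. We use only that it is admissible and that $R_u(S)$ is normal in $\fN=\fG_1$. By \ref{perm}(i), $K\subset S$. Both properties pass to $\fG/K$, so we may assume that $K=1$. There are then finitely many simple $\fG$-modules $V_j$ whose sum is faithful. The kernel $Z$ of $\fG\to\prod\PGL(V_j)$ is central and of multiplicative type.

By \cite[Theorem 2.7]{BDP}, a connected group which satisfies \ref{subnormal}(a), and whose reduced subgroup is reductive, is the product of that subgroup and a central subgroup. Apply this to $\fN/R_u(S)$. We get $\fN=\fN'\cdot S$, where $\fN'\supset R_u(S)$ is a subgroup with central image in $\fN/R_u(S)$.

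By \ref{clifford}, the composition factors of $V_j$ for $\fN$ are all isomorphic. The normal unipotent subgroup $R_u(S)$ acts trivially on them, so $\fN'$ acts on all of them by one and the same character. Hence the image of $\fN'$ in $\prod\PGL(V_j)$ is unipotent. By \ref{perm}(i) for $\fG/Z$, it lies in $SZ/Z$. Therefore $\fN=(Z\cap\fN)\cdot S$, and we can take $M=(Z\cap\fN)^0$.
\end{proof}

\section{Bounds for the defect}

For $G$ reductive, let $m(G)$ be the largest integer $m\geq0$ such that some Levi subgroup of $G$, possibly $G$ itself, has derived group isomorphic to $\SL_{p^m}$. For instance, $m(\GL_n)=\lfloor\log_pn\rfloor$. If $p>{\tt h}_G$, then $m(G)=0$.

\begin{theorem}\label{bounds}
Let $\fG$ be an admissible group, and $S=\fG_\red$.
\begin{enumerate}
\item[\rm(1)] If $\fG\subset\GL(V)$ and $\dim V<p^{m+1}$, then $S$ and $R(S)$ are normal in $\fG_m$. In particular the defect of $\fG$ is at most $m+1$.
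\item[\rm(2)] If $\fG\subset G$, with $G$ reductive and $p$ good, the same holds for $m=m(G)$.
\item[\rm(3)] For $G\neq1$ and $p$ good, the largest defect of an admissible subgroup of $G$ is $m(G)+1$. For every $\phi$, the largest defect of a connected $\phi$-infinitesimally saturated subgroup is $\min(2,m(G)+1)$.
\end{enumerate}
\end{theorem}

Together with \ref{adm}, the case $m(G)=0$ of (2) contains the normality statement of \cite[Theorem 2.5]{BDP} for $p>{\tt h}_G$.

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
Part (1) follows from \ref{drop} and \ref{cartan}. For (2), put $m=m(G)$. By \ref{cartan} and \ref{typeA}, it suffices to prove that $C_m$ is trigonalizable when $C$ is a basic subgroup of a factor $L_j\simeq\SL_n/\mu_q$. This factor is the derived group of a Levi subgroup of $G$. So are the blocks $\SL_{n'}$ with $n'<n$, which inject into it. Hence $n\leq p^{m+1}$, and in case of equality $\mu_p\subset\mu_q$.

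Let $\widetilde C$ be the identity component of the inverse image of $C$ in $\SL_n$. By \ref{drop}, we may assume that $n=p^{m+1}$ and that $k^n$ is a simple $\widetilde C$-module. Put $B=\widetilde C_m\cdot\mu_p$. This is a basic subgroup of $\widetilde C$, and $C_m$ is a quotient of $B/\mu_p$. By \ref{clifford} and \ref{drop}, the composition factors of $k^n$ for $\widetilde C_m$ are all isomorphic to one module $W$, of dimension $1$ or $p$. As $\mu_p$ acts by scalars, the same is true for $B$. In particular the kernel $B'$ of $B\to\GL(W)$ is unipotent.

If $\dim W=1$ we are done. If $\dim W=p$, consider the map $B\to\PGL(W)\times\Gm$ whose second component is the determinant on $W$. Its kernel is $\mu_p\times B'$, and its image is trigonalizable by \ref{dimp}(1). So $B/\mu_p$ is trigonalizable.
\end{proof}

The upper bounds in (3) follow from (2) and \ref{main}. If $m(G)=0$, they are attained by a subgroup $\mu_p$ of a maximal torus. The two examples below give the remaining lower bounds. The first iterates the construction of \cite[Example 3.7]{BDP}.

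\begin{example}\label{wreath}
Let $\fW(r)$ be the group of automorphisms of the scheme $\mu_p^r$ of the form
\[
y_i\longmapsto f_i(y_1,\dots,y_{i-1})\,y_i\qquad(1\leq i\leq r),\qquad f_i^p=1 .
\]
Let $\fm_r\subset\cO(\mu_p^r)$ be the ideal of the origin, and $N_r$ the group of functions $f$ on $\mu_p^r$ with $f^p=1$. Then $N_r=\mu_p\times(1+\fm_r)$ and $\fW(r+1)=N_r\rtimes\fW(r)$. The stabilizer $U(r)$ of the origin satisfies $U(r+1)=(1+\fm_r)\rtimes U(r)$, so it is smooth, connected and unipotent. One has $\fW(r)=U(r)\cdot\mu_p^r$, where $\mu_p^r$ acts by translations. Hence $\fW(r)$ is admissible, with reduced subgroup $U(r)$.

\emph{The defect of $\fW(r)$ is $r$.} This is clear for $r=0$. Assuming it for $r$, we show that
\[
\fW(r+1)_i=N_r\rtimes\fW(r)_i\qquad(0\leq i\leq r).
\]
Suppose this known for some $i<r$. The group $\fW(r)_i\neq U(r)$ does not fix the origin, so it does not normalize $1+\fm_r$. The intersection $\fW(r+1)_{i+1}\cap N_r$ contains $1+\fm_r$ and is normalized by $\fW(r)_i$. As $N_r/(1+\fm_r)=\mu_p$, this intersection is all of $N_r$. The formula for $i+1$ now follows from \ref{perm}(ii). For $i=r$ we obtain $\fW(r+1)_r=\mu_p\times U(r+1)$, so the defect of $\fW(r+1)$ is $r+1$.

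The group $\fW(m+1)$ acts faithfully on the space $\cO(\mu_p^m)$ of dimension $p^m$, with $N_m$ acting by multiplication. Let $m\geq1$. The determinant is trivial on $U(m+1)$ and on the scalars $\mu_p$. On $\mu_p^m$ it is the sum of all the elements of $(\mathbb Z/p)^m$, which is zero unless $p^m=2$. So for $p^m>2$, the group $\SL_{p^m}$ contains an admissible subgroup of defect $m+1$. The case $p^m=2$ is covered by the next example.
\end{example}

\begin{example}\label{heis}
Let $\fE\subset\SL_p$ be the inverse image of the image of $\fW(2)$ in $\PGL_p$. For $p$ odd it equals $\fW(2)$, the group of \cite[Example 3.7]{BDP}. It is connected, and admissible by \ref{perm}, with reduced subgroup $U=1+\fm_1$. A subspace of $\cO(\mu_p)$ stable under $\fE$ is stable under translations, hence spanned by monomials. It is also stable under multiplication by the coordinate $y_1\in U(k)$. So $\fE$ acts irreducibly, its unipotent subgroup $U$ is not normal, and its defect is at least $2$.

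Suppose that $p$ is good and $m(G)\geq1$. Then $\SL_p$ is the derived group of a Levi subgroup of $G$, and it lifts isomorphically to $\widetilde G$. The inverse image of $\fE$ in $\widetilde G$ is the product of $\fE$ and the kernel of $\widetilde G\to G$. The nilpotent elements of its Lie algebra are therefore the elements of $\Lie(U)=\fm_1$. By \ref{poly}, any Springer isomorphism is given on them by a polynomial with constant term $1$, and so maps them into $1+\fm_1$. Thus $\fE$ is $\phi$-infinitesimally saturated in $G$ for every $\phi$.

This completes the proof of \ref{bounds}, and shows that both steps in \ref{main}(1) are needed.
\end{example}

\end{document}
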